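\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\NG}{\mathcal{N}(G)}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Zen}{\mathcal{Z}}
\newcommand{\tru}{\operatorname{tr}^u_G}
\newcommand{\dimu}{\dim^u_G}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\Mat}{M}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{A short proof of the structure theorem for the center-valued Atiyah conjecture}
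\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a group whose finite subgroups have bounded order. Knebusch, Linnell and Schick proved that $G$ satisfies the center-valued Atiyah conjecture if and only if the division closure of its group algebra is a product of matrix rings over skew fields, with the factors and their sizes prescribed by the finite subgroups of $G$.

We give a short algebraic proof. Semisimplicity is obtained by intersecting finitely many maximal right ideals, and the matrix sizes by comparing two lattices of center-valued dimensions. The proof needs no approximation of operators, no enlargement of the division closure and no computation with characters.
\end{abstract}

\section{Introduction}

Atiyah's question \cite{Atiyah} about the possible values of $L^2$-Betti numbers has led to a family of conjectures on kernels of matrices over group rings. Throughout, $G$ is a discrete group for which the least common multiple $\lcm(G)$ of the orders of the finite subgroups is finite, and $K\subset\C$ is a subfield closed under complex conjugation. A matrix $A\in\Mat_n(K[G])$ acts on $l^2(G)^n$ by left multiplication, and the projection $\pr_{\ker A}$ onto its kernel is a matrix over the group von Neumann algebra $\NG$. The \emph{strong Atiyah conjecture over $K$} asserts that the canonical trace $\tr_G(\pr_{\ker A})$ always lies in $\frac1{\lcm(G)}\Z$.

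A finer conjecture, formulated in \cite{KLS}, uses the trace $\tru$ with values in the center $\Zen(\NG)$. By a projection we mean a self-adjoint idempotent.

\begin{definition}
Write $L_K(G)\subset\Zen(\NG)$ for the additive group generated by all $\tru(Q)$, where $Q\in K[H]$ is a projection and $H\le G$ is finite. The \emph{center-valued Atiyah conjecture} holds for $G$ over $K$ if
\[
\tru(\pr_{\ker A})\in L_K(G)\qquad\text{for all $n$ and all }A\in\Mat_n(K[G]).
\]
\end{definition}

Both conjectures are related to the structure of the following ring.

\begin{definition}
Let $\U=\U(G)$ be the algebra of operators affiliated to $\NG$. A subring of $\U$ is \emph{division closed} if it contains the inverse of each of its elements that is invertible in $\U$. The \emph{division closure} $D=D(K[G])$ is the intersection of all division closed subrings containing $K[G]$.
\end{definition}

For torsion-free $G$, the strong Atiyah conjecture says exactly that $D$ is a skew field; this goes back to Linnell \cite{Linnell93}. Linnell and Schick \cite{LS} showed that, if $G$ has no non-trivial finite normal subgroup, it says that $D$ is an $\lcm(G)\times\lcm(G)$ matrix ring over a skew field. In general, the finite subgroups predict a decomposition of $D$ into matrix rings of specified sizes. When this prediction is correct, $D$ is called \emph{Atiyah-expected Artinian} (Definition~\ref{def:expected}). Our purpose is to give a simpler proof of the following result.

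\begin{theorem}[Knebusch--Linnell--Schick \cite{KLS}]\label{thm:intro}
The center-valued Atiyah conjecture holds for $G$ over $K$ if and only if $D(K[G])$ is Atiyah-expected Artinian.
\end{theorem}

We prove it in the longer form of \cite[Theorem 3.7]{KLS}, which includes two conditions on Grothendieck groups; see Theorem~\ref{thm:main}, and Remark~\ref{rem:G0} for the meaning of $G_0$. That form is also the basis of Henneke's comparison with the algebraic Atiyah conjecture \cite[Theorem 3.1.4]{Henneke}, which is applied in \cite{SP}. The verification of the conjecture for particular classes of groups in \cite{KLS} is not treated here.

The substantial direction is to pass from the conjecture to the structure of $D$. The proof in \cite{KLS} first computes the center-valued traces of irreducible projections, using characters and Galois descent. It then identifies $D$ with a transfinitely constructed ring $\mathcal E(K[G])$, whose semisimplicity is quoted from \cite[Theorem 2.7]{LS}. Finally it determines the simple factors. For this it uses the classification of projective $\U$-modules, symmetries exchanging equivalent projections, the Kaplansky density theorem and a semicontinuity lemma for dimensions.

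We use none of these steps. The main point is that a proper right ideal of $D$ generates a proper right ideal of $\U$. Hence, when a right ideal is intersected with a maximal right ideal not containing it, the dimension drops. This can happen only finitely often, so the Jacobson radical is a finite intersection of maximal right ideals. The radical vanishes because every two-sided ideal is generated by a central projection. Once $D$ is semisimple, its central idempotents and matrix sizes can be read off from dimensions.

Several ingredients are borrowed. Lemma~\ref{lem:squares} is due to Linnell \cite{Linnell08}, and Lemma~\ref{lem:cramer} is a form of Cramer's rule \cite[Section 7.1]{Cohn}. Proposition~\ref{prop:semisimple} is essentially \cite[Theorem 2.7]{LS}. The first two steps of our proof of it reuse devices from there: sums of hermitian squares, centrality of a $G$-invariant projection, and the unit $a+1-z$. The third step replaces the explicit decomposition into irreducible modules given there. It is in the spirit of the theorem of Camps and Dicks \cite{CD} that rationally closed subrings of semisimple Artinian rings are semilocal (see also \cite{CN}). We prove all three statements in full.

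\section{Preliminaries on traces and affiliated operators}

\subsubsection*{The center-valued trace}

We use the following standard facts; see \cite[Chapter 8]{KR} and \cite[Chapter 9]{Lueck}. The map $\tru\colon\NG\to\Zen(\NG)$ is a $\Zen(\NG)$-linear trace, it fixes the center, and $\tr_G\circ\tru=\tr_G$. Both traces are extended to matrices by summing over the diagonal, and $\tr_G$ is positive on non-zero projections. For $g\in G$, the element $\tru(g)$ is the average of the conjugacy class of $g$ if this class is finite, and is $0$ otherwise.

The elements of finite order with finite conjugacy class form the largest finite normal subgroup $\Delta^+$ of $G$ (see \cite[Lemma 19.3]{Passman}, and recall that $\lcm(G)<\infty$). Put
\[
Z_K:=\Zen(K[G])\cap K[\Delta^+].
\]
For a projection $Q\in K[H]$ with $H$ finite, the formula for $\tru(g)$ gives $\tru(Q)\in Z_K$. Moreover $|H|\tr_G(Q)$ is the $K$-linear trace of $Q$ acting on $K[H]$, hence an integer. Thus
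\begin{equation}\label{eq:L}
L_K(G)\subset Z_K\qquad\text{and}\qquad \tr_G(L_K(G))\subset\tfrac1{\lcm(G)}\Z .
\end{equation}

Every right ideal of $K[H]$ is generated by a projection, namely by the image of $1$ under orthogonal projection onto that ideal. (Here we use that $K$ is closed under conjugation.) By Maschke's theorem, every finitely generated $K[H]$-module is therefore a direct sum of modules $QK[H]$ with $Q$ a projection.

\subsubsection*{The ring $\U$}

Modules are right modules. We need the following basic properties of $\U$; see \cite{Berberian} and \cite[Chapters 8 and 9]{Lueck}.
\begin{enumerate}[(U1)]
\item $\U$ is a von Neumann regular $*$-ring with $*$-subring $\NG$. The map $p\mapsto p\,\U^n$ is an order isomorphism from the projections in $\Mat_n(\NG)$ onto the finitely generated submodules of $\U^n$.
\item If $x\U=\U$, then $x$ is invertible. If $xx^*+yy^*=0$, then $x=y=0$. An element of $\NG$ which commutes with $G$ is central in $\U$.
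\item Finitely generated projective $\U$-modules have a dimension $\dimu$, invariant under isomorphism and additive on direct sums, such that $\dimu(p\,\U^n)=\tru(p)$ for projections $p\in\Mat_n(\NG)$.
\end{enumerate}
We write $\dim_G=\tr_G\circ\dimu$. By (U1), $\dim_G$ is strictly increasing on the finitely generated right ideals of $\U$. Regularity shows that the kernel of a matrix over $\U$ is a direct summand. For $A\in\Mat_n(\NG)$, the kernel on $\U^n$ is $\pr_{\ker A}\U^n$, so $\dimu(\ker A)=\tru(\pr_{\ker A})$.

\begin{lemma}\label{lem:squares}
For $x,y\in\U$ we have $(xx^*+yy^*)\U=x\U+y\U$.
\end{lemma}

\begin{proof}
Write the left side as $p\,\U$ with a projection $p$, and put $q=1-p$. Then $(qx)(qx)^*+(qy)(qy)^*=0$, so $qx=qy=0$ and $x,y\in p\,\U$. The other inclusion is clear.
\end{proof}

\subsubsection*{The division closure}

The ring $D^*$ is division closed and contains $K[G]$. Hence $D\subset D^*$, and $D$ is a $*$-subring of $\U$.

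\begin{lemma}\label{lem:cramer}
For every $x\in D$ there is a square matrix $A$ over $K[G]$ with $\dimu(x\U)=1-\dimu(\ker A)$.
\end{lemma}

\begin{proof}
Let $S$ be the set of elements $x=bC^{-1}c$, where $b$ is a row, $c$ a column and $C$ a square matrix over $K[G]$, and $C$ is invertible over $\U$. It contains $K[G]$, and it is a ring because
\begin{align*}
bC^{-1}c-b'C'^{-1}c'&=\begin{pmatrix}b&-b'\end{pmatrix}
\begin{pmatrix}C&0\\0&C'\end{pmatrix}^{-1}\begin{pmatrix}c\\c'\end{pmatrix},\\
bC^{-1}c\cdot b'C'^{-1}c'&=\begin{pmatrix}b&0\end{pmatrix}
\begin{pmatrix}C&-cb'\\0&C'\end{pmatrix}^{-1}\begin{pmatrix}0\\c'\end{pmatrix}.
\end{align*}
For $x=bC^{-1}c$, consider
\[
A:=\begin{pmatrix}C&c\\b&0\end{pmatrix}
=\begin{pmatrix}1&0\\bC^{-1}&1\end{pmatrix}
\begin{pmatrix}C&0\\0&-x\end{pmatrix}
\begin{pmatrix}1&C^{-1}c\\0&1\end{pmatrix}.
\]
If $x$ is invertible in $\U$, then $A$ is invertible over $\U$ and $-x^{-1}$ is the bottom right entry of $A^{-1}$. So $S$ is division closed, and $D\subset S$. For every $x\in S$ the factorization gives $\ker A\cong\ker x$, and $\U\cong\ker x\oplus x\U$.
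\end{proof}

\section{The algebraic form of the center-valued Atiyah conjecture}

We begin with the criterion for semisimplicity.

\begin{proposition}\label{prop:semisimple}
Let $R$ be a division closed $*$-subring of $\U$ containing $G$. Assume that
\begin{enumerate}[\upshape(a)]
\item $\dim_G(x\U)$ takes only finitely many values for $x\in R$;
\item $R$ contains every central projection $z\in\NG$ such that $z\U=x\U$ for some $x\in R$.
\end{enumerate}
Then $R$ is semisimple Artinian, and its central idempotents are central projections of $\NG$.
\end{proposition}

\begin{proof}
For a right ideal $I$ of $R$, let $I\U$ be the right ideal of $\U$ that it generates.

\emph{Step 1. We have $I\U=a\U$ for some $a\in I$, and $I\U\ne\U$ if $I\neq R$.}
Choose $a\in I$ with $\dim_G(a\U)$ maximal. For $x\in I$, the element $aa^*+xx^*\in I$ generates $a\U+x\U$ by Lemma~\ref{lem:squares}. Maximality gives $x\in a\U$. If $a\U=\U$, then $a$ is invertible in $\U$, hence in $R$, and $I=R$.

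\emph{Step 2. Every two-sided ideal $I$ equals $zR$ for a central projection $z$ of $\NG$.}
Write $I\U=a\U=z\U$ with $a\in I$ and a projection $z$. For $g\in G$ we have $gI=I$, so the projections $gzg^{-1}$ and $z$ generate the same right ideal of $\U$ and are equal. Thus $z$ is central, and $z\in R$ by (b). The element $u=a+1-z\in R$ satisfies $uz=a$ and $u(1-z)=1-z$. Hence $u\U=\U$, so $u$ is a unit of $R$ and $z=u^{-1}a\in I$. Since $I\subset z\U$, we get $I=zI=zR$.

In particular, a central idempotent $e$ of $R$ satisfies $eR=zR$ for such a $z$, and then $e=ze=ez=z$.

\emph{Step 3. $R$ is semisimple.}
Among all finite intersections $I=M_1\cap\dots\cap M_k$ of maximal right ideals, choose one with $\dim_G(I\U)$ minimal. This is possible by (a) and Step~1. Suppose that a maximal right ideal $M$ does not contain $I$. Then $I+M=R$, so $I\U+M\U=\U$. As $M\U\ne\U$, it follows that
\[
(I\cap M)\U\subset I\U\cap M\U\subsetneq I\U,
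\]
contradicting minimality. So $I$ is the Jacobson radical of $R$. The radical is a two-sided ideal without non-zero idempotents, so $I=0$ by Step~2. Thus $R$ embeds as a module in $\bigoplus_{i=1}^k R/M_i$, a finite direct sum of simple modules.
\end{proof}

We now describe the predicted decomposition of $D$. Let $P^1,\dots,P^c$ be the primitive idempotents of the finite-dimensional commutative algebra $Z_K$. These are the sums over the $G$-conjugacy classes of primitive central idempotents of $K[\Delta^+]$. They are mutually orthogonal and have sum $1$. Being central idempotents of $\NG$, they are projections.

\begin{definition}\label{def:expected}
For $1\le j\le c$, consider the rational numbers
\begin{equation}\label{eq:q}
q(Q):=\frac{\tr_G(Q)}{\tr_G(P^j)},
\end{equation}
where $Q\in K[H]$ is a projection with $QP^j=Q$ and $H\le G$ is finite. They have bounded denominators by \eqref{eq:L}, and $q(P^j)=1$. So they generate a group $\frac1{L_j}\Z$, where the positive integer $L_j$ is their least common denominator.

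The ring $D$ is \emph{Atiyah-expected Artinian} if it is semisimple Artinian, its primitive central idempotents are $P^1,\dots,P^c$, and each $P^jD$ is an $L_j\times L_j$ matrix ring over a skew field.
\end{definition}

These are the integers $L_j$ of \cite[Section 3]{KLS}. There $L_j$ is the least common denominator of the fractions \eqref{eq:q} for irreducible $Q$ and $H\supset\Delta^+$. This restriction makes no difference, since we can replace $H$ by $H\Delta^+$ and split $Q$ into orthogonal irreducible projections.

Let
\[
\phi\colon\bigoplus_{H\le G\text{ finite}}K_0(K[H])\longrightarrow K_0(D)
\]
be the induction map. Its image is generated by the classes $[QD]$ of projections $Q\in K[H]$. Define $\rho\colon K_0(D)\to\Zen(\NG)$ by $\rho[V]=\dimu(V\otimes_D\U)$, so that $\rho[eD]=\dimu(e\U)$ for idempotents $e\in D$.

\begin{lemma}\label{lem:lattices}
Suppose that $D$ is semisimple Artinian with primitive central idempotents $P^1,\dots,P^c$, and that $P^jD$ is an $l_j\times l_j$ matrix ring over a skew field. Then $\rho$ is injective, and
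\[
\rho(\im\phi)=L_K(G)=\bigoplus_{j}\Z\,\frac{P^j}{L_j}
\quad\subset\quad
\rho(K_0(D))=\bigoplus_j\Z\,\frac{P^j}{l_j}.
\]
\end{lemma}

\begin{proof}
The group $K_0(D)$ is free on the simple modules $S_1,\dots,S_c$, where $S_j^{\,l_j}\cong P^jD$. Thus $\rho[S_j]=P^j/l_j$. These elements are linearly independent, which gives injectivity and the image of $\rho$.

The equality $\rho(\im\phi)=L_K(G)$ holds by the definition of $L_K(G)$. A projection $Q\in K[H]$ is the sum of the projections $QP^j\in K[H\Delta^+]$. So $L_K(G)$ is generated by those $\tru(Q)$ for which $QP^j=Q$ for some $j$. For such $Q$, the module $QD$ is a sum of copies of $S_j$, so $\tru(Q)$ is a scalar multiple of $P^j$. Applying $\tr_G$ shows that the scalar is $q(Q)$, and these scalars generate $\frac1{L_j}\Z$.
\end{proof}

For a ring $R$, let $G_0(R)$ be the Grothendieck group of all finitely generated $R$-modules under direct sum.

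\begin{theorem}\label{thm:main}
Let $G$ be a group with $\lcm(G)<\infty$, and let $K\subset\C$ be a subfield closed under complex conjugation. For $D=D(K[G])$ the following are equivalent.
\begin{enumerate}[\upshape(1)]
\item $D$ is Atiyah-expected Artinian.
\item $D$ is semisimple Artinian and $\phi$ is surjective.
\item The induction map $\bigoplus_{H\le G\text{ finite}}G_0(K[H])\to G_0(D)$ is surjective.
\item $G$ satisfies the center-valued Atiyah conjecture over $K$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) $\Rightarrow$ (2): In Lemma~\ref{lem:lattices} we have $l_j=L_j$, so $\rho(\im\phi)=\rho(K_0(D))$. As $\rho$ is injective, $\phi$ is onto.

(2) $\Rightarrow$ (3): All modules over $D$ and over $K[H]$ are projective, so the two induction maps coincide.

(3) $\Rightarrow$ (4): For a finitely generated $D$-module $M$, regard $M^\dagger=\Hom_D(M,\U)$ as a right $\U$-module by $(fu)(m)=u^*f(m)$. If $M=D^n/N$, then
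\[
M^\dagger\cong\{v\in\U^n\mid w^*v=0\text{ for all }w\in N\}.
\]
The kernel of each $w^*$ is $p_w\U^n$ for a projection $p_w$. By (U1), the intersection of these kernels is $p\,\U^n$ with $p=\inf_w p_w$. So $M^\dagger$ is finitely generated projective, and $\delta[M]=\dimu(M^\dagger)$ defines a homomorphism on $G_0(D)$.

For $A\in\Mat_n(K[G])$, the displayed formula gives $\delta[D^n/A^*D^n]=\dimu(\ker A)$. Taking $A=1-Q$ for a projection $Q\in K[H]$, we get $\delta[QD]=\tru(Q)$. By (3), the classes $[QD]$ generate $G_0(D)$. Hence $\delta$ takes values in $L_K(G)$, which gives (4).

(4) $\Rightarrow$ (1): Since $1\in L_K(G)$, Lemma~\ref{lem:cramer} shows that
\begin{equation}\label{eq:ranks}
\dimu(x\U)\in L_K(G)\qquad\text{for all }x\in D.
\end{equation}
By \eqref{eq:L}, the numbers $\dim_G(x\U)\in[0,1]$ lie in $\frac1{\lcm(G)}\Z$. If $z$ is a central projection with $z\U=x\U$ and $x\in D$, then
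\begin{equation}\label{eq:central}
z=\tru(z)=\dimu(x\U)\in L_K(G)\subset Z_K\subset D .
\end{equation}
So Proposition~\ref{prop:semisimple} applies to $D$. Thus $D$ is semisimple Artinian, and by \eqref{eq:central} with $x=z$ all its central idempotents lie in $Z_K$. Since $Z_K$ is central in $D$, the primitive central idempotents of $D$ are $P^1,\dots,P^c$.

We are now in the situation of Lemma~\ref{lem:lattices}. The group $K_0(D)$ is generated by the classes $[eD]$ of idempotents $e\in D$, so $\rho(K_0(D))\subset L_K(G)$ by \eqref{eq:ranks}. The two lattices in the lemma are therefore equal, that is, $l_j=L_j$ for all $j$.
\end{proof}

The equivalence of (1) and (4) is Theorem~\ref{thm:intro}.

\begin{remark}\label{rem:G0}
The relations defining $G_0$ are not spelled out in \cite{KLS}. The proof of (3) $\Rightarrow$ (4) there treats equality in $G_0(D)$ as stable isomorphism, which amounts to the convention used above.

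Suppose one instead imposes a relation for every short exact sequence. This does not affect the equivalence of (1), (2) and (4), and these still imply (3). The converse then holds if $D$ is right Artinian: for $x$ in the radical, $xx^*$ is self-adjoint and nilpotent, so $x=0$ by (U2); hence $D$ is semisimple and the two conventions agree. For general $D$ we do not claim this variant, and the argument in \cite{KLS} does not supply it, because $-\otimes_D\U$ is not known to be exact. The obstacle is visible in the division closed subring $K[t]_{(t)}$ of $K(t)\times K$, embedded by $f\mapsto(f,f(0))$. This ring is not semisimple, although the free module generates its Grothendieck group for exact sequences.
\end{remark}

\section{Special cases and consequences}

The same argument gives two further results of \cite{KLS} and \cite{LS}. The ring $\mathcal E(K[G])$ of \cite{LS} is the smallest division closed subring of $\U$ which contains $K[G]$ and, together with an element $x$, contains any central idempotent $e$ of $\U$ with $e\U=x\U$.

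\begin{corollary}[\cite{KLS}]
Under the center-valued Atiyah conjecture for $G$ over $K$, we have $\mathcal E(K[G])=D(K[G])$.
\end{corollary}

\begin{proof}
If $e$ is a central idempotent of $\U$ and $z$ is the projection with $e\U=z\U$, then $e=ze=ez=z$. So \eqref{eq:central} shows that $D$ already has the required closure property.
\end{proof}

The next result was also originally proved with the Kaplansky density theorem. We keep the divisibility argument of \cite{LS}, but apply it directly to dimensions.

\begin{corollary}[{\cite[Theorem 1.3]{LS}}]
Let $\Delta^+=\{1\}$ and $d=\lcm(G)$. Then $G$ satisfies the strong Atiyah conjecture over $K$ if and only if $D(K[G])$ is a $d\times d$ matrix ring over a skew field.
\end{corollary}

\begin{proof}
For finite $H\le G$, the projection $p_H=|H|^{-1}\sum_{h\in H}h$ has $\tru(p_H)=1/|H|$. Hence $c=1$, $P^1=1$ and $L_1=d$. The ``if'' part now follows from Theorem~\ref{thm:main} and \eqref{eq:L}.

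Conversely, assume the strong Atiyah conjecture. By Lemma~\ref{lem:cramer}, $\dim_G(x\U)\in\frac1d\Z$ for all $x\in D$. Let $z$ be a central projection with $z\U=x\U$ and $x\in D$. Then
\[
\frac{\tr_G(z)}{|H|}=\tr_G(p_Hz)=\dim_G(p_Hx\U)\in\tfrac1d\Z
\]
for every finite $H\le G$. So $d\tr_G(z)$ is an integer divisible by every $|H|$, hence by $d$, and $z\in\{0,1\}$. By Proposition~\ref{prop:semisimple}, $D$ is semisimple with no non-trivial central idempotents, so it is an $l\times l$ matrix ring over a skew field. Lemma~\ref{lem:lattices} gives $d\mid l$. For a primitive idempotent $e\in D$ we have $1/l=\dim_G(e\U)\in\frac1d\Z$, so $l=d$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Atiyah} M.~F. Atiyah, \emph{Elliptic operators, discrete groups and von Neumann algebras}, Ast\'erisque \textbf{32--33} (1976), 43--72.

\bibitem{Berberian} S.~K. Berberian, \emph{The maximal ring of quotients of a finite von Neumann algebra}, Rocky Mountain J. Math. \textbf{12} (1982), 149--164.

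\bibitem{CN} V. Camillo and P. Nielsen, \emph{On a theorem of Camps and Dicks}, in: Advances in Ring Theory, Trends Math., Birkh\"auser, 2010, 83--84.

\bibitem{CD} R. Camps and W. Dicks, \emph{On semilocal rings}, Israel J. Math. \textbf{81} (1993), 203--211.

\bibitem{Cohn} P.~M. Cohn, \emph{Free rings and their relations}, second edition, Academic Press, 1985.

\bibitem{Henneke} F. Henneke (Meumertzheim), \emph{Embeddings of group rings and $L^2$-invariants}, Dissertation, Universit\"at Bonn, 2021.

\bibitem{KR} R.~V. Kadison and J.~R. Ringrose, \emph{Fundamentals of the theory of operator algebras, Vol.~II}, Academic Press, 1986.

\bibitem{KLS} A. Knebusch, P. Linnell and T. Schick, \emph{On the center-valued Atiyah conjecture for $L^2$-Betti numbers}, Doc. Math. \textbf{22} (2017), 659--677; arXiv:1605.09069.

\bibitem{Linnell93} P.~A. Linnell, \emph{Division rings and group von Neumann algebras}, Forum Math. \textbf{5} (1993), 561--576.

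\bibitem{Linnell08} P.~A. Linnell, \emph{Embedding group algebras into finite von Neumann regular rings}, in: Modules and Comodules, Trends Math., Birkh\"auser, 2008, 295--300.

\bibitem{LS} P.~A. Linnell and T. Schick, \emph{The Atiyah conjecture and Artinian rings}, Pure Appl. Math. Q. \textbf{8} (2012), 313--327; arXiv:0711.3328.

\bibitem{Lueck} W. L\"uck, \emph{$L^2$-invariants: theory and applications to geometry and $K$-theory}, Springer, 2002.

\bibitem{Passman} D.~S. Passman, \emph{Infinite group rings}, Marcel Dekker, 1971.

\bibitem{SP} P. S\'anchez-Peralta, \emph{Universal localizations, Atiyah conjectures and graphs of groups}, arXiv:2409.12268.

\end{thebibliography}

\end{document}
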